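\documentclass[aps,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\scri}{\mathscr{I}}
\newtheorem{result}{Result}

\begin{document}

\title{Optimal convergence for all times of the wave equation on black hole space-times using CMC slices and scri-fixing conformal compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a discretization of the wave equation on the constant mean curvature slices of the Schwarzschild space-time and prove that it converges uniformly in time. For each multipole and analytic initial data, the error with $N$ unknowns is at most $Ce^{-c\sqrt N}$, for all $t\ge0$ and all observers from the event horizon to future null infinity. In particular, $O(\log^2T)$ unknowns determine the tail exponents up to time $T$. For generic data we also prove two lower bounds: i) on uniform grids and in single domain spectral methods the same error decreases at best like a power of $N$, and ii) no linear time-independent scheme improves on the order $\sqrt N$ in the exponent. We extend the construction to static, spherically symmetric black holes, including the extremal Reissner--Nordstr\"om solution.
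\end{abstract}

\maketitle

\section{Introduction}

A wave outside a black hole rings down and then decays like a power of time \cite{price,gpp}. Hyperboloidal slices with scri-fixing compactification \cite{scrifix} are well suited to computing this signal, since they place the event horizon and future null infinity $\scri^+$ at the ends of a finite interval where no boundary conditions are required. However, the field decays more slowly at $\scri^+$ than at any finite radius. Its profile therefore develops a layer at $\scri^+$ that narrows without limit \cite{ztails,zbn}, and convergence at each fixed time says little about the accuracy of the tail.

Cruz-Osorio, Gonz\'alez-Ju\'arez, Guzm\'an and Lora-Clavijo \cite{source} solved this problem with finite differences on the constant mean curvature (CMC) slices \cite{malec} of the Schwarzschild space-time. They observed convergence of order between four and six during their runs and measured the tail exponents for $l=0,1,2$. Later work provides schemes with a discrete energy balance, based on summation by parts \cite{sbp1,sbp2} or finite elements \cite{waves}. Chebyshev methods reproduce the tail over the time intervals they resolve \cite{ansorg,besson}, and Hyun and Park \cite{hyun} relate the slowest resolved decay to the $N^{-2}$ spacing of the nodes at infinity. For semilinear waves on Minkowski space-time, Zengino\u{g}lu, Bernuzzi and N\"utzi \cite{zbn} show numerically that time-dependent homothetic coordinates remove the layer. For domains truncated at a finite distance, there are flat-space boundary conditions whose cost grows logarithmically with the final time \cite{hagstrom}, and compressed boundary kernels for Schwarzschild \cite{lau}. To our knowledge, no error estimate on a black hole background includes $\scri^+$ and holds for all times, and the best possible rate has not been determined.

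Here we address both questions. Let $\varepsilon$ be the largest error in one multipole of the radiation field, over the whole exterior and all $t\ge0$. Let $N$ be the number of unknowns, and suppose that the signal at $\scri^+$ decays like $t^{-\nu}$. We prove that: i) $\varepsilon\ge cN^{-\nu}$ on a uniform grid and $\varepsilon\ge cN^{-2\nu}$ for a single polynomial expansion, ii) $\varepsilon\ge ce^{-C\sqrt N}$ for every linear time-independent scheme, and iii) for analytic data, a spectral element scheme on the slices of \cite{source} achieves
\begin{equation}
\varepsilon\le Ce^{-c\sqrt N}.\label{eq:main}
\end{equation}

The main ingredient of (\ref{eq:main}) is a bound, valid for all times, on the radius of analyticity of the solution. We obtain it by differentiating the equation in null coordinates. This idea underlies the red-shift estimates \cite{redshift}, the hierarchies of Angelopoulos, Aretakis and Gajic \cite{aag1} and the Gevrey estimates of Gajic and Warnick \cite{gw}. Geometric meshes come from the $hp$ finite element method \cite{gui}; see \cite{fps} for root-exponential $hp$ time stepping of wave equations. Root-exponential approximation of a pure power by sums of exponentials is known \cite{braess}, as is the connection of such sums with Hankel matrices \cite{beylkin}, which we use for ii).

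Section II displays the layer in an explicit solution on the 1+1 Minkowski space-time and derives the two lower bounds. Section III treats the Schwarzschild space-time and contains the proof of (\ref{eq:main}). Section IV gives general formulas for static, spherically symmetric black holes, and section V collects the conclusions. Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the background, the slicing, $l$ and the initial data, but not on time or on the discretization.

\section{1+1 Minkowski space-time}

\subsection{Foliation and an explicit solution}

As in \cite{source}, the CMC slices of $d\tilde s^2=-d\tilde t^2+d\tilde x^2$ are the level sets of $t=\tilde t-\sqrt{a^2+\tilde x^2}$, compactified by $\tilde x=x/\Omega$ with $\Omega=1-x^2$. The wave equation has the solution
\begin{equation}
u=\frac1{1+\tilde t-\tilde x}-\frac1{1+\tilde t+\tilde x}
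=\frac{2x}{\Omega\,[(1+t)^2+a^2]+2(1+t)\sqrt{a^2\Omega^2+x^2}} ,
\end{equation}
which is analytic on every slice $t\ge0$. Let $\sigma=1-x\in[0,1]$ be the coordinate distance to the right component of $\scri^+$. Then $u=1/(1+t)$ at $\sigma=0$, whereas $|u|\le2/(\sigma t^2)$. The field thus drops across a layer of width of order $1/t$.

This is the case $\nu=\eta=1$ of the following behavior for $t\ge1$:
\begin{eqnarray}
u(t,0)&=&u_\infty\,t^{-\nu}\left(1+O(t^{-\eta})\right),\qquad u_\infty\ne0,\quad\nu\ge1,\quad0<\eta\le1,\label{eq:P1}\\
|u(t,\sigma)|&\le&C\sigma^{-1}t^{-\nu-1},\qquad0<\sigma\le1.\label{eq:P2}
\end{eqnarray}
The rest of this section uses only (\ref{eq:P1}) and (\ref{eq:P2}), so that it also applies to black holes. Numerical solutions are assumed to be available at the multiples of a time step $\Delta t\le1$.

\subsection{Uniform grids and single domain expansions}

Suppose that at each time step the numerical field is a polynomial $v$ of degree at most $d\ge1$ on a fixed interval $[0,\sigma_0]\subset[0,1]$, and that $|v-u|\le\varepsilon$ there. Markov's inequality gives $\max|v'|\le2d^2\sigma_0^{-1}\max|v|$. With $\sigma_1=\sigma_0/(4d^2)$ it follows that
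\[
\max_{[0,\sigma_0]}|v|\le\max_{[\sigma_1,\sigma_0]}|v|+\frac12\max_{[0,\sigma_0]}|v|
\quad\Rightarrow\quad|v(0)|\le2\max_{[\sigma_1,\sigma_0]}|v| .
\]
By (\ref{eq:P2}), $|u(t,0)|\le3\varepsilon+2C\sigma_1^{-1}t^{-\nu-1}$. We choose a time level $t$ within distance one of $D/\sigma_1$, where $D$ is a large constant. Then the left side is at least $|u_\infty|t^{-\nu}/2$ and the last term is at most $|u_\infty|t^{-\nu}/4$. This proves the first bound.

\begin{result}\label{r:poly}
Assume (\ref{eq:P1}) and (\ref{eq:P2}). An approximation that is a polynomial of degree at most $d$ on $[0,\sigma_0]$ has, over this interval and all time steps, an error $\varepsilon\ge c\,(\sigma_0/d^2)^\nu$.
\end{result}

For a single Chebyshev expansion this gives $\varepsilon\ge cN^{-2\nu}$. For a uniform grid with local interpolation of any fixed order it gives $\varepsilon\ge cN^{-\nu}$. The bound concerns the field on the slice, including the points between the nodes. It is unchanged if $\sigma$ and $u$ are multiplied by smooth positive functions of position.

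\subsection{Arbitrary linear schemes}

A linear time-independent scheme with $N$ unknowns produces at $\scri^+$ a signal
\begin{equation}
g_N(k\Delta t)=\mathsf b^T\mathsf S^k\mathsf y,\qquad\mathsf S\in\mathbb C^{N\times N},\quad\mathsf b,\mathsf y\in\mathbb C^N.\label{eq:lti}
\end{equation}
A semi-discrete system $\dot Y=\mathsf AY$ is included by taking $\mathsf S=e^{\mathsf A}$ and $\Delta t=1$. We allow $\mathsf S$, $\mathsf b$ and $\mathsf y$ to be chosen with full knowledge of $u$. Let $\varepsilon=\sup_k|g_N(k\Delta t)-u(k\Delta t,0)|$, and define
\[
\zeta=\pi\sqrt{\frac{1+\nu/\eta}{\nu N}},\qquad t_*=De^{\pi^2/(\eta\zeta)},\qquad s_j=t_*e^{j\zeta}\quad(0\le j\le N),
\]
where $D$ is again a large constant. We pick multiples $t_j$ of $\Delta t$ with $|t_j-s_j|\le1$ and compare two matrices of size $N+1$:
\[
\mathsf Q_{jk}=\frac{(s_js_k)^{\nu/2}}{u_\infty}\,g_N(t_j+t_k),\qquad
\mathsf P_{jk}=\frac{(s_js_k)^{\nu/2}}{(s_j+s_k)^\nu}=\left(2\cosh\frac{(j-k)\zeta}2\right)^{-\nu}.
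\]
By (\ref{eq:lti}), $\mathsf Q$ factors through $\mathbb C^N$ and is therefore singular.

On the other hand, Euler's beta integral and Fourier inversion give
\[
\left(2\cosh\frac y2\right)^{-\nu}=\frac1{2\pi\Gamma(\nu)}\int_{-\infty}^\infty\left|\Gamma\left(\frac\nu2+i\xi\right)\right|^2e^{i\xi y}\,d\xi .
\]
Since $\nu\ge1$, Stirling's formula implies $|\Gamma(\nu/2+i\xi)|^2\ge ce^{-\pi|\xi|}$. For any $z\in\mathbb C^{N+1}$ we then have
\begin{equation}
z^*\mathsf Pz\ge ce^{-\pi^2/\zeta}\int_{-\pi/\zeta}^{\pi/\zeta}\Big|\sum_kz_ke^{-i\xi k\zeta}\Big|^2d\xi
=\frac{c_0}\zeta\,e^{-\pi^2/\zeta}\,|z|^2,
\end{equation}
where $c_0>0$ depends only on $\nu$. Taking $z$ in the kernel of $\mathsf Q$ shows that $\|\mathsf Q-\mathsf P\|\ge c_0\zeta^{-1}e^{-\pi^2/\zeta}$.

From (\ref{eq:P1}) we have $|\mathsf Q_{jk}-\mathsf P_{jk}|\le Ct_*^{-\eta}\mathsf P_{jk}+\varepsilon s_N^\nu/|u_\infty|$. The row and column sums of $\mathsf P$ are at most $1+4/(\nu\zeta)\le C/\zeta$. Therefore
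\[
\frac{c_0}\zeta\,e^{-\pi^2/\zeta}\le\frac{CD^{-\eta}}\zeta\,e^{-\pi^2/\zeta}+\frac{(N+1)\,\varepsilon\,s_N^\nu}{|u_\infty|}.
\]
We fix $D$ so that $CD^{-\eta}\le c_0/2$. This leaves $\varepsilon\ge c(N\zeta)^{-1}\exp[-(1+\nu/\eta)\pi^2/\zeta-\nu N\zeta]$, and substituting $\zeta$ gives the second bound.

\begin{result}\label{r:lower}
Assume (\ref{eq:P1}). Every signal of the form (\ref{eq:lti}) has an error
\[
\varepsilon\ge cN^{-1/2}\exp\left(-2\pi\sqrt{\nu(1+\nu/\eta)N}\right).
\]
\end{result}

\section{Schwarzschild space-time}

\subsection{Foliation and scri-fixing}

We use units with $2M=1$ and the compact coordinate $\sigma=1/\tilde r$, so that $\scri^+$ is at $\sigma=0$ and the horizon at $\sigma=1$. From now on a prime denotes $\partial_\sigma$. For a mass-less scalar field $\tilde\phi=\tilde r^{-1}u\,Y_{lm}$, with real harmonics, the wave equation is
\[
\partial_{\tilde t}^2u-\partial_{r_*}^2u+pq\,u=0,\qquad p=\sigma^2(1-\sigma),\qquad q=l(l+1)+\sigma,
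\]
where the tortoise coordinate satisfies $d\sigma/dr_*=-p$. The CMC slices are the level sets of $t=\tilde t-h$, with \cite{malec,source}
\begin{equation}
H\equiv\frac{dh}{dr_*}=\frac J{\sqrt{J^2+p}},\qquad J=\frac{\tilde k}3-C_0\sigma^3 .
\end{equation}
We take $0<\tilde k/3<C_0$, so that the slices reach $\scri^+$ and cross the future horizon. In arbitrary units the condition is $0<8M^3\tilde k/3<C_0$, and it holds for the values $M=1$, $\tilde k=0.4$, $C_0=2$ used in \cite{source}.

In the coordinates $(t,\sigma)$ the equation becomes
\begin{equation}
\partial_t^2u-(p\,\partial_\sigma+H\partial_t)^2u+pq\,u=0 .\label{eq:factored}
\end{equation}
Dividing by $p$ and setting $w=1/(J^2+p)$, we find
\begin{equation}
w\,u_{tt}-Hu_t'+qu=F',\qquad F=Hu_t+pu' .\label{eq:wave}
\end{equation}
This is the conformally invariant equation solved in \cite{source}. The conformal field there is $\phi=u/r$, with $r=\tilde r/(1+\tilde r)$, and the change from $r$ to $\sigma$ is analytic on the closed exterior.

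The coefficients have the following properties:
\begin{itemize}
\item[(a)] $w,H,p,q$ are analytic on the closed interval $[0,1]$, with $w>0$ on $[0,1]$ and $p,q>0$ on $(0,1)$;
\item[(b)] $1-H^2=pw$, $H(0)=1$ and $H(1)=-1$;
\item[(c)] $p$ has a zero of order one or two at each end.
\end{itemize}
The proof of (\ref{eq:main}) uses only these properties and the energy decay (\ref{eq:decay}) below. We write $x=\min(\sigma,1-\sigma)$, and $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2$ and maximum norms on $[0,1]$.

\subsection{The wave equation}

We assume that $u(0,\cdot)$ and $u_t(0,\cdot)$ are analytic on $[0,1]$, as is the case for the Gaussian data of \cite{source}. Equation (\ref{eq:wave}) is strictly hyperbolic with speeds $(-H\pm1)/w$, and neither speed points into the interval at its ends. Hence there is a unique smooth solution on $[0,\infty)\times[0,1]$. By the Cauchy--Kovalevskaya theorem it is analytic near the initial slice.

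Multiplying (\ref{eq:wave}) by $u_t$ gives
\begin{equation}
E[u]=\int_0^1\left(wu_t^2+pu'^2+qu^2\right)d\sigma,\qquad\frac{dE}{dt}=-2u_t(t,0)^2-2u_t(t,1)^2 .\label{eq:energy}
\end{equation}
On each half of the interval, integration by parts and the Cauchy--Schwarz inequality give, for any $v\in H^1$,
\[
\int v^2\le v(\tfrac12)^2+4\int x^2v'^2,\qquad|v(\sigma)-v(\tfrac12)|^2\le\frac1x\int x^2v'^2 .
\]
Since $p\ge cx^2$ and $v(\frac12)^2\le C\int_{1/4}^{1/2}(v^2+v'^2)$, we obtain
\begin{equation}
\|v\|^2+\max\,(x\,v^2)\le C\left(\int_0^1pv'^2+\int_{1/4}^{1/2}v^2\right)\le C\int_0^1\left(pv'^2+qv^2\right).\label{eq:hardy}
\end{equation}

We also need a theorem of Dafermos and Rodnianski \cite{dr}; see \cite{aag1} for a review. Consider the time translates $\Sigma_\tau$ of a hypersurface that crosses the future horizon, is space-like up to a finite radius and is outgoing null beyond it. The theorem states that the flux of Killing energy of $\tilde\phi$ through $\Sigma_\tau$ is $O(\tau^{-2})$, provided certain weighted norms are finite on one leaf. These norms are finite when $u$ is smooth up to the horizon and $\scri^+$.

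Up to a constant factor, $E$ is the flux through a CMC slice. Indeed, the two expressions differ by the boundary term $\sigma(1-\sigma)u^2$, which vanishes at both ends. The flux does not increase toward the future, and the slice $t$ lies to the future of $\Sigma_{t-C}$. Thus
\begin{equation}
E[u](t)\le C(1+t)^{-2}.\label{eq:decay}
\end{equation}

\subsection{Analyticity of the solution at late times}

The reflection $\sigma\to1-\sigma$, $H\to-H$ preserves (\ref{eq:wave}) and (a)--(c). It is therefore enough to work in the region $\mathcal R=\{t\ge0,\ 0<\sigma\le3/4\}$.

We fix $j\ge0$ and set $W=\partial_t^ju$, which also solves (\ref{eq:wave}). Cauchy's estimates on the initial slice give $E[W]^{1/2}\le CA^jj!$, with $C$ and $A$ independent of $j$. By (\ref{eq:energy}) this bound holds at all times, and then (\ref{eq:hardy}) implies
\begin{equation}
\sigma^{1/2}|W|\le CA^jj!\qquad\hbox{in }\mathcal R.\label{eq:base}
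\end{equation}

To estimate the spatial derivatives we introduce the null coordinate $s=t+g(\sigma)$, where $g(0)=0$ and $g'=w/(1+H)$. The function $g$ is analytic and non-negative on $[0,3/4]$, and $pg'=1-H$. In the coordinates $(s,\sigma)$, which we keep until (\ref{eq:mixed}), equation (\ref{eq:factored}) reduces to
\begin{equation}
2\partial_s\partial_\sigma W+\partial_\sigma(p\,\partial_\sigma W)=qW .\label{eq:null}
\end{equation}
Let $X=2\partial_s+p\,\partial_\sigma$. We have $Xt=1+H\ge c$, and $X\sigma=p$ is positive in $\mathcal R$ and vanishes at $\sigma=0$. Hence every integral curve of $X$, followed to the past, stays in $\mathcal R$ until it reaches $t=0$.

We write $W_k=\partial_\sigma^kW/k!$, and define $p_k$ and $q_k$ in the same way. For $k\ge1$, applying $\partial_\sigma^{k-1}/k!$ to (\ref{eq:null}) gives
\begin{equation}
XW_k+kp'W_k=-\sum_{i=2}^k(k+1-i)\,p_iW_{k+1-i}+\frac1k\sum_{i=0}^{k-1}q_iW_{k-1-i}.
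\end{equation}
The right side contains only derivatives of order less than $k$. We now introduce a weight $\lambda$ that follows the width of the layer:
\[
\rho=\frac p\sigma,\qquad\tau=\frac\beta{1+s},\qquad\lambda=\rho+\tau,\qquad G_k=\sigma^{1/2}\lambda^kW_k .
\]
By (c) there is a constant $\Lambda$ with $|p'-\rho/2|\le\Lambda\rho$ on $(0,3/4]$, and we choose $\beta$ by $2/\beta=\Lambda^2+1/4$. Property (c) also implies
\begin{equation}
c\left(\sigma+\frac1{1+t}\right)\le\lambda\le C .\label{eq:lambda}
\end{equation}
The weighted derivatives satisfy $XG_k+d_kG_k=\lambda\Phi_k$, where
\begin{eqnarray}
d_k&=&k\left(p'-\frac{X\lambda}\lambda\right)-\frac\rho2,\nonumber\\
\Phi_k&=&-\sum_{i=2}^k(k+1-i)\,p_i\lambda^{i-2}G_{k+1-i}+\frac1k\sum_{i=0}^{k-1}q_i\lambda^iG_{k-1-i}.\nonumber
\end{eqnarray}

The key point is that $d_k$ is positive and grows with $k$ as fast as the source does. Using $X\lambda=p\rho'-2\tau^2/\beta$, $\rho p'-p\rho'=\rho^2$ and $\Lambda\rho\tau\le\rho^2/4+\Lambda^2\tau^2$, we find
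\begin{equation}
\frac{\lambda d_k}k\ge\lambda p'-X\lambda-\frac{\rho\lambda}2
=\frac{\rho^2}2+\tau\left(p'-\frac\rho2\right)+\frac{2\tau^2}\beta
\ge\frac{\rho^2+\tau^2}4\ge\frac{\lambda^2}8 .
\end{equation}
Thus $d_k\ge k\lambda/8$, and $|G_k|$ decreases along $X$ wherever it exceeds $8|\Phi_k|/k$. Let $M_k=\sup_{\mathcal R}|G_k|$. Since $p$ and $q$ are analytic and $\lambda$ is bounded, there is a constant $B$, independent of $j$ and $k$, such that $8|\Phi_k|/k\le\sum_{i=1}^kB^iM_{k-i}$. Consequently
\[
M_k\le\max\Big(\sup_{t=0}|G_k|,\ \sum_{i=1}^kB^iM_{k-i}\Big).
\]
Analyticity near the initial slice gives $\sup_{t=0}|G_k|\le Cj!A^{j+k}$, where we enlarge $C$ and $A$ if necessary and take $A\ge2B$. Induction on $k$, starting from (\ref{eq:base}), shows that $M_k\le Cj!A^{j+k}$. That is,
\begin{equation}
|\partial_s^j\partial_\sigma^ku|\le C\,j!\,k!\,A^{j+k}\,\sigma^{-1/2}\lambda^{-k}\qquad\hbox{in }\mathcal R.\label{eq:mixed}
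\end{equation}

It follows that $u$ is analytic. Its Taylor series about a point with $0<\sigma\le1/2$ converges for complex increments $|\delta s|\le1/(2A)$ and $|\delta\sigma|\le\lambda/(2A)$, and its sum is at most $C\sigma^{-1/2}$. We now return to a fixed slice by substituting $s=t+g(z)$, with $g$ holomorphic near $[0,3/4]$. By (\ref{eq:lambda}), $u(t,z)$ is holomorphic and bounded by $C\sigma^{-1/2}$ in the disc $|z-\sigma|<c_1(\sigma+(1+t)^{-1})$, for some constant $c_1\le1$.

It remains to remove the factor $\sigma^{-1/2}$. Let $\sigma_*=c_1/(2+2t)$. For centers $\sigma\ge\sigma_*$ the bound is at most $C(1+t)^{1/2}$. The disc about $\sigma_*$ has radius at least $2\sigma_*$, so it contains the disc of radius $\sigma_*$ about every point of $[0,\sigma_*]$. The extensions agree on overlapping discs, since they agree on a real segment. Finally, the same argument applies to the solution $u_t$, and we have proved the following.

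\begin{result}\label{r:analytic}
Assume (a)--(c) and analytic initial data. For every $t\ge0$, the functions $u(t,\cdot)$ and $u_t(t,\cdot)$ extend holomorphically to the union of the discs
\[
|z-\sigma|<c\left(x+\frac1{1+t}\right),\qquad0\le\sigma\le1,
\]
and are bounded there by $C(1+t)^{1/2}$.
\end{result}

\subsection{The discretization}

Result \ref{r:analytic} suggests elements whose length is proportional to their distance from the ends. Given integers $L\ge2$ and $n\ge1$, we set $T=2^L$ and divide $[0,1]$ at the points $2^{-i}$ and $1-2^{-i}$, $1\le i\le L$. There are $2L$ elements, and the shortest have length $1/T$. The refinement at $\sigma=1$ is included in order to cover degenerate horizons later.

Let $V$ be the space of continuous functions that are polynomials of degree at most $n$ on each element. Let $I$ be interpolation at the $n+1$ Gauss--Lobatto--Legendre nodes of each element. We denote by $\langle f_1,f_2\rangle$ the corresponding quadrature of $f_1f_2$, computed element by element.

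The numerical solution $u_N(t)\in V$ has initial data $Iu(0,\cdot)$ and $Iu_t(0,\cdot)$, and satisfies $\mathcal B(u_N,v)=0$ for all $v\in V$, where
\begin{equation}
\mathcal B(U,v)=\langle wU_{tt}-HU_t'+qU,\,v\rangle+\langle HU_t+pU',\,v'\rangle+(U_tv)|_{\sigma=0}+(U_tv)|_{\sigma=1}.\label{eq:scheme}
\end{equation}
The mass matrix is diagonal and positive in the nodal basis. The scheme is therefore an explicit system $\dot Y=\mathsf AY$ for the $N=4Ln+2$ nodal values of $(u_N,\partial_tu_N)$.

For $v=U_t$ the two terms containing $H$ cancel, and we obtain the analogue of (\ref{eq:energy}):
\begin{equation}
\mathcal B(U,U_t)=\frac12\frac{d}{dt}E_N[U]+U_t(t,0)^2+U_t(t,1)^2,\qquad
E_N[U]=\langle wU_t,U_t\rangle+\langle pU',U'\rangle+\langle qU,U\rangle .\label{eq:denergy}
\end{equation}

We use the following standard facts \cite{canuto}. The quadrature has positive weights and is exact up to degree $2n-1$. A polynomial $v$ of degree at most $n$ on an element $K$ of length $|K|$ satisfies, with all norms taken on $K$,
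\begin{equation}
\|v\|^2\le\langle v,v\rangle\le3\|v\|^2,\qquad
\|v\|_\infty\le\frac{n+1}{|K|^{1/2}}\|v\|,\qquad
\|v'\|\le\frac{Cn^2}{|K|}\|v\| .\label{eq:inverse}
\end{equation}

These imply that $E_N$ is equivalent to $E$. On each half of the interval, $p$ is comparable to $x$ or to $x^2$. The quadrature of $xv'^2$ is exact, and that of $(xv')^2$ is covered by (\ref{eq:inverse}). Hence $\langle pv',v'\rangle$ is comparable to $\int pv'^2$. Moreover, $[1/4,1/2]$ is an element, so both $\langle qv,v\rangle$ and $\int qv^2$ lie between $c\int_{1/4}^{1/2}v^2$ and $C\|v\|^2$. Together with (\ref{eq:hardy}) and (\ref{eq:inverse}), this gives for $U,U_t\in V$
\begin{equation}
cE[U]\le E_N[U]\le CE[U],\qquad\|U\|_\infty+\|U_t\|_\infty\le Cn\,T^{1/2}E_N[U]^{1/2}.\label{eq:equiv}
\end{equation}

\subsection{Convergence results}

We begin with the interpolation error. Suppose that $f$ is holomorphic and bounded by $B_f$ within a distance $c|K|$ of an element $K$. By Bernstein's theorem there are polynomials $f_m$ of degree at most $m$ with $|f-f_m|\le CB_f\varrho^{-m}$ on $K$, where $\varrho>1$ depends only on $c$. We write
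\[
f-If=\sum_{m\ge n}(f_{m+1}-f_m)-I(f-f_n).
\]
By (\ref{eq:inverse}), $I$ increases the maximum norm by a factor of at most $n+1$. Applying Markov's inequality to each term, we find a constant $0<\kappa\le1$ such that
\begin{equation}
|f-If|+|K|\,|(f-If)'|\le CB_f\,e^{-2\kappa n}\qquad\hbox{on }K.\label{eq:interp}
\end{equation}

Now let $0\le t\le T$. On the two end elements $(1+t)^{-1}\ge|K|/2$, and on the others $x\ge|K|$. By Result \ref{r:analytic} and Cauchy's estimate for $u'$, we can apply (\ref{eq:interp}) on every element to $u$, $u_t$ and $F$, with $B_f=CT^{3/2}$. The interpolation errors of these functions, and the derivatives of those errors, are then bounded by
\[
\delta=CT^{5/2}e^{-2\kappa n}.
\]

Next we compute the residual of $Iu$. The exactness of the quadrature gives
\[
\langle F,v'\rangle=\int_0^1(IF)\,v'=[Fv]_0^1-\langle(IF)',v\rangle .
\]
Since $F=u_t$ at $\sigma=0$ and $F=-u_t$ at $\sigma=1$, the term $[Fv]_0^1$ cancels the boundary terms of (\ref{eq:scheme}). Using (\ref{eq:wave}) at the nodes, we are left with
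\begin{equation}
\mathcal B(Iu,v)=\langle(F-IF)',v\rangle+\langle H(u_t-Iu_t)',v\rangle-\langle p\,(u-Iu)',v'\rangle .
\end{equation}
By (\ref{eq:inverse}), $|\mathcal B(Iu,v)|\le Cn^2T\delta\,\|v\|$.

The difference $Z=Iu-u_N$ has zero initial data and satisfies $\mathcal B(Z,v)=\mathcal B(Iu,v)$. Taking $v=Z_t$ and using (\ref{eq:denergy}), we get $dE_N[Z]/dt\le Cn^2T\delta\,E_N[Z]^{1/2}$. Hence
\begin{equation}
E_N[Z]^{1/2}\le Cn^2T^2\delta,\qquad0\le t\le T.\label{eq:Z}
\end{equation}
By (\ref{eq:equiv}), the errors in $u$ and $u_t$ are at most $Cn^3T^5e^{-2\kappa n}\le CT^5e^{-\kappa n}$ on this time interval.

For $t\ge T$ the mesh need not resolve the layer, but both solutions are already small. The discrete energy does not increase, so (\ref{eq:equiv}), (\ref{eq:Z}) and (\ref{eq:decay}) give
\[
\|u_N(t)\|_\infty\le CnT^{1/2}\left(E[u](T)^{1/2}+\delta+n^2T^2\delta\right)\le CnT^{-1/2}+CT^5e^{-\kappa n}.
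\]
For the exact solution, (\ref{eq:hardy}) and (\ref{eq:decay}) give $|u|\le Cx^{-1/2}t^{-1}$, which is at most $Ct^{-1/6}$ where $x\ge t^{-5/3}$. Result \ref{r:analytic} gives $|u'|\le Ct^{3/2}$, so the bound $Ct^{-1/6}$ extends to $x\le t^{-5/3}$.

We finally take $n=\lceil\mu L\rceil$ with a fixed $\mu\ge6\ln2/\kappa$. Then $T^5e^{-\kappa n}\le1/T$, so all the errors above are at most $C2^{-L/6}$, while $N\le CL^2$. This proves our main result.

\begin{result}\label{r:main}
Assume (a)--(c) and analytic initial data. There are constants $C,\kappa>0$ such that, for all $L\ge2$ and $n\ge1$,
\begin{equation}
\|u_N-u\|_\infty+\|\partial_tu_N-\partial_tu\|_\infty\le C\,2^{5L}e^{-\kappa n},\qquad0\le t\le2^L.\label{eq:finite}
\end{equation}
Suppose also that (\ref{eq:decay}) holds, as it does on the Schwarzschild space-time. Fix $\mu\ge6\ln2/\kappa$ and let $n=\lceil\mu L\rceil$. Then, with constants that also depend on $\mu$,
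\begin{equation}
\sup_{t\ge0}\ \max_{0\le\sigma\le1}|u_N(t,\sigma)-u(t,\sigma)|\le Ce^{-c\sqrt N}.\label{eq:uniform}
\end{equation}
\end{result}

The same bounds hold after discretizing time. Consider the implicit midpoint rule $\mathsf S=(1-\Delta t\,\mathsf A/2)^{-1}(1+\Delta t\,\mathsf A/2)$ with $\Delta t=2^{-n}$. In the norm $E_N^{1/2}$, both $\mathsf S$ and $e^{\Delta t\mathsf A}$ are contractions by (\ref{eq:denergy}), and $\|\mathsf S-e^{\Delta t\mathsf A}\|\le C(\Delta t\|\mathsf A\|)^3$. Applying (\ref{eq:inverse}) to each term of (\ref{eq:scheme}) gives $\|\mathsf A\|\le Cn^2T$. Therefore
\[
\|\mathsf S^k-e^{k\Delta t\mathsf A}\|\le Cn^6T^4\,4^{-n},\qquad k\Delta t\le T.
\]
Since $\kappa\le1$, this contributes at most $CT^5e^{-\kappa n}$ in the maximum norm. After time $T$ we used only that the discrete energy does not increase, which remains true. So (\ref{eq:finite}) and (\ref{eq:uniform}) hold at all times $k\Delta t$. Despite the small step, repeated squaring yields the solution at any one time level $t\le T$ with $O(L+n)$ products of $N\times N$ matrices.

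\subsection{Tail decay rates and optimality}

The late-time behavior of the exact solution was established by Angelopoulos, Aretakis and Gajic, in \cite{aag2} for $l=0$ and in Theorems 2.2 and 2.3 of \cite{aag3} for $l\ge1$. It depends on the Newman--Penrose constant $I_l$, a non-zero linear functional of finitely many Taylor coefficients of the data at $\sigma=0$. For a solution that is smooth up to the horizon and $\scri^+$ and has $I_l\ne0$, their results give:
\begin{itemize}
\item[i)] the radiation field is a non-zero multiple of $I_l\,t^{-l-1}$, up to a remainder $O(t^{-l-1-\eta})$ with $\eta>0$;
\item[ii)] $|\tilde\phi|\le Ct^{-l-2}$ throughout the exterior.
\end{itemize}
These are (\ref{eq:P1}) and (\ref{eq:P2}) with $\nu=l+1$. The rate $\nu=l+2$ discussed in \cite{source} corresponds to $I_l=0$, and the bounds of section II apply equally to any solution satisfying (\ref{eq:P1}) and (\ref{eq:P2}) with that exponent. Combining Results \ref{r:poly}, \ref{r:lower} and \ref{r:main}, we reach the following conclusion.

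\begin{result}\label{r:optimal}
Consider analytic data on the Schwarzschild space-time with $I_l\ne0$. As $\varepsilon\to0$, the least number of unknowns with which a linear time-independent scheme attains an error $\varepsilon$ at all times lies between $c\log^2(1/\varepsilon)$ and $C\log^2(1/\varepsilon)$. The scheme (\ref{eq:scheme}) attains this order. A uniform grid with interpolation of fixed order needs at least $c\,\varepsilon^{-1/(l+1)}$ unknowns, and a single polynomial expansion needs at least $c\,\varepsilon^{-1/(2l+2)}$.
\end{result}

We can also control the local exponent $P=t\,u_t/u$, which is the quantity measured in \cite{source}. Suppose that for some observer $|u|\ge ct^{-m}$ and $|P|\le C$ for $t\ge t_0\ge1$. For instance, Price's law corresponds to $m=2l+3$ at a finite radius and $m=l+2$ at $\scri^+$. The numerical exponent $P_N=t\,\partial_tu_N/u_N$ satisfies
\[
P_N-P=\frac{t\,(\partial_tu_N-u_t)-P\,(u_N-u)}{u_N}.
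\]
We take $n=\lceil(m+7)L\ln2/\kappa\rceil$. By (\ref{eq:finite}), the errors in $u$ and $u_t$ are at most $CT^{-m-2}$ up to time $T$. For large $T$ this implies $|u_N|\ge cT^{-m}$, and then
\begin{equation}
|P_N-P|\le\frac CT\qquad\hbox{for }t_0\le t\le T,\qquad\hbox{with }N=O(\log^2T).
\end{equation}

\section{General formulas for static, spherically symmetric black holes}

\subsection{The wave equation}

We consider the line element
\[
d\tilde s^2=-f\,d\tilde t^2+\frac{\chi^2}f\,d\tilde r^2+\tilde r^2(d\theta^2+\sin^2\theta\,d\varphi^2),
\]
with the horizon at $\tilde r=1$. We assume that $f$ and $\chi$ are analytic functions of $\sigma=1/\tilde r$ on $[0,1]$, with $f(0)=\chi(0)=1$ and $\chi>0$. We also assume that $f$ is positive on $[0,1)$ and has a zero of order one or two at $\sigma=1$.

The tortoise coordinate obeys $dr_*=\chi\,d\tilde r/f$. The CMC height function found in \cite{source} then gives
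\begin{equation}
H=\frac J{\sqrt{J^2+\sigma^2f}},\qquad J=-\sigma^3\left(\tilde k\int\frac\chi{\sigma^4}\,d\sigma+C_0\right).
\end{equation}
For $\tilde\phi=\tilde r^{-1}u\,Y_{lm}$, the conformally invariant equation $(\tilde\Box-\tilde R/6)\tilde\phi=0$ takes the form (\ref{eq:wave}) with
\begin{equation}
p=\frac{\sigma^2f}\chi,\qquad w=\frac\chi{J^2+\sigma^2f},\qquad
q=\chi\left(l(l+1)+\frac{\tilde R}{6\sigma^2}\right)-\sigma\left(\frac f\chi\right)' .
\end{equation}
Here $\tilde R/\sigma^2$ is analytic, because each term of $\tilde R$ carries two factors taken from $1/\tilde r=\sigma$ and $\partial_{\tilde r}=-\sigma^2\partial_\sigma$.

The function $J$ is the sum of an analytic function with value $\tilde k/3$ at $\sigma=0$ and the term $-\frac16\tilde k\chi'''(0)\,\sigma^3\ln\sigma$. For $\tilde k>0$ it is thus analytic exactly when $\chi'''(0)=0$. If the logarithm is present we delete it from $J$, at the price of slices that are no longer exactly CMC. In either case we choose $C_0$ so that $J(1)<0$.

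Properties (a)--(c) now hold whenever $q>0$ on $(0,1)$. Result \ref{r:analytic} and the estimate (\ref{eq:finite}) therefore apply to all such space-times. The uniform estimate (\ref{eq:uniform}) applies to those on which (\ref{eq:decay}) holds.

\subsection{Example: Reissner--Nordstr\"om space-time}

Let $r_-\in[0,1]$ be the radius of the inner horizon. Then $\chi=1$, $\tilde R=0$ and
\[
f=(1-\sigma)(1-r_-\sigma),\qquad J=\frac{\tilde k}3-C_0\sigma^3,\qquad q=l(l+1)+\sigma(1+r_--2r_-\sigma).
\]
The slices are CMC and $q>0$ on $(0,1)$. As before, $E$ is proportional to the flux of Killing energy. Its decay (\ref{eq:decay}) is proved in \cite{aag1} for $r_-<1$, and by Aretakis \cite{aretakis} for $r_-=1$. Hence (\ref{eq:uniform}) holds on the whole family, including the extremal black hole, where transversal derivatives of the field grow along the horizon. The asymptotics of \cite{aag2,aag3} cover all $r_-<1$, so Result \ref{r:optimal} also holds in that range.

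\section{Final comments}

We have shown that the hyperboloidal problem studied in \cite{source} can be solved on a fixed mesh with an error $Ce^{-c\sqrt N}$ that covers the whole waveform, from the initial pulse through the ring-down to the tail. For generic analytic data the order $\sqrt N$ is the best possible among linear time-independent schemes, whereas uniform grids and single polynomial expansions converge at best algebraically in the same norm.

The results are analytical, refer to exact arithmetic, and are not accompanied by simulations. The upper bound concerns a fixed multipole with analytic data. We have not tracked the dependence of its constants on $l$, and the constants in the upper and lower exponents do not match. Result \ref{r:lower} does not cover time-dependent meshes or coordinates such as those of \cite{zbn}. Our estimates control the ring-down signal, but make no statement about the convergence of the eigenvalues of $\mathsf A$ to quasinormal frequencies. An extension to non-axisymmetric fields on the Kerr space-time would need a substitute for the positive energy (\ref{eq:energy}).

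\end{document}
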